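# Diagram automorphisms and tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf U$ be a quantum group of simply laced finite type over a field of characteristic $p$, with arbitrary nonzero parameter. Let $\sigma$ be an admissible diagram automorphism of order $p$, and $\underline{\mathbf U}$ the folded quantum group. Shoji and Zhou proved that $\underline{\mathbf U}^-$ is the algebra of $\sigma$-invariants of $\mathbf U^-$ modulo norms. We prove the corresponding statement for representations: the monoidal category of tilting $\underline{\mathbf U}$-modules is equivalent to a category of equivariant tilting $\mathbf U$-modules modulo norms. In particular, all tilting modules of the algebraic groups of types $B_n,C_n,F_4$ in characteristic 2 and $G_2$ in characteristic 3, and all morphisms between them, come from simply laced groups.

## Introduction

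**0.1.** Let $X$ be a connected simply laced Dynkin diagram with vertex set $I$. Let $\sigma\ne1$ be an automorphism of $X$ such that no two vertices of an orbit are joined, and let $p$ be its order. The set $\underline I$ of orbits is the vertex set of a diagram $\underline X$. The possibilities for $(X,\underline X)$ are
$$(A_{2n-1},B_n),\ (D_{n+1},C_n),\ (E_6,F_4)\quad(p=2),\qquad (D_4,G_2)\quad(p=3).$$
Objects attached to $\underline X$ will be underlined.

In characteristic zero, folding relates characters [J] and canonical bases [L], but it gives no homomorphism between the two quantum groups. Shoji and Zhou found one in characteristic $p$. Put $\mathbf A=\mathbf Z[q,q^{-1}]$, and let ${}_{\mathbf A}\mathbf U^-$ be Lusztig's integral form. Let $\mathbf V$ be the quotient of the fixed subalgebra ${}_{\mathbf A}\mathbf U^{-,\sigma}$ by $p$ and by the norms $\sum_{r<p}\sigma^r(x)$. By [SZ, Theorem 0.4], there is an isomorphism
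$$\Phi:{}_{\mathbf A}\underline{\mathbf U}^-/p\ \xrightarrow{\ \sim\ }\ \mathbf V,\qquad \underline f_\eta^{(a)}\mapsto\prod_{i\in\eta}f_i^{(a)}.\tag{0.1.1}$$

**0.2.** We ask how much of the representation theory is carried by (0.1.1). The prime $p$ is bad for $\underline X$, while for $X$ of type $A$ it is good.

Fix a field $k$ of characteristic $p$ and a value $v\in k^\times$ of $q$. Let $\mathcal C$ be the category of finite dimensional weight modules over $k$. For $v=1$ it is the category of rational representations of the simply connected group of type $X$. We write $\Delta(\lambda),\nabla(\lambda),L(\lambda),T(\lambda)$ for the Weyl, dual Weyl, simple and indecomposable tilting modules, and $\underline{\mathcal T}$ for the category of tilting modules of type $\underline X$.

Put $\Gamma=\langle\sigma\rangle$. If $M$ is a $\Gamma$-equivariant module which is a permutation $k\Gamma$-module, its *Brauer quotient*
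$$\operatorname{Br}M=M^\sigma/(1+\sigma+\dots+\sigma^{p-1})M$$
is a module of type $\underline X$, by (0.1.1). This functor is not exact, and it can send an equivariant tilting module to a module which is not tilting (Example 2.11).

**0.3.** The remedy is to require that the filtrations split over $\Gamma$. Let $\mathcal T^\sigma$ be the category of equivariant modules $T$ satisfying the following conditions (see 2.1).

(i) $T$ is a permutation $k\Gamma$-module. This is automatic if $p=2$.

(ii) The canonical Weyl filtration and the canonical good filtration of $T$ exist and split over $k\Gamma$.

A morphism of $\mathcal T^\sigma$ is a *norm* if it equals $\sum_{r<p}\sigma^rf\sigma^{-r}$ for a morphism $f$ of $\mathcal C$.

**Theorem 0.4.** *The category $\mathcal T^\sigma$ is closed under tensor products and direct summands, and $\operatorname{Br}$ induces an equivalence of monoidal categories*
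$$\mathcal T^\sigma/(\text{norms})\ \xrightarrow{\ \sim\ }\ \underline{\mathcal T}.$$
*For every $\sigma$-fixed dominant weight $\lambda$ there is, up to isomorphism, a unique indecomposable $\widetilde T(\lambda)\in\mathcal T^\sigma$ with $\operatorname{Br}\widetilde T(\lambda)\simeq\underline T(\lambda)$. In $\mathcal C$ it has $T(\lambda)$ as a direct summand. All other indecomposable objects of $\mathcal T^\sigma$ are killed by $\operatorname{Br}$.*

Write $(T:\Delta(\mu))$ for a filtration multiplicity and $[T:T(\mu)]$ for the multiplicity of a direct summand. Part (i) below is an analogue of the congruence between canonical bases in [SZ, Theorem 0.10]. Parts (ii) and (iii) involve no equivariant structure.

**Corollary 0.5.** *Let $\lambda,\lambda_1,\dots,\lambda_r,\mu$ be $\sigma$-fixed dominant weights.*

*(i) We have $(\underline T(\lambda):\underline\Delta(\mu))\le(\widetilde T(\lambda):\Delta(\mu))$, and the two sides are congruent modulo $p$.*

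*(ii) If the modules $\Delta(\lambda_s)$ are simple, then so are the $\underline\Delta(\lambda_s)$, and*
$$[\underline\Delta(\lambda_1)\otimes\dots\otimes\underline\Delta(\lambda_r):\underline T(\mu)]\le[\Delta(\lambda_1)\otimes\dots\otimes\Delta(\lambda_r):T(\mu)].$$

*(iii) We have $\dim\underline L(\lambda)_\mu\le\dim L(\lambda)_\mu$.*

For example, in characteristic 2, (ii) bounds the tilting multiplicities in tensor powers of the spin module of $\mathrm{Spin}_{2n+1}$ by those in tensor powers of the $\mathrm{SL}_{2n}$-module $\bigwedge^nk^{2n}$.

**0.6.** The Brauer quotient of permutation modules is classical; see Broué [B]. Its geometric counterpart, Smith theory, was applied to the Satake category by Treumann [T]. Leslie and Lonergan [LL] and Feng [F] used it to construct functors between categories of tilting modules. Those constructions pass through the identification of tilting modules with parity sheaves, which restricts the characteristic. The argument here is algebraic, works at the bad prime, and allows any $v$. I have not found Theorem 0.4 in the literature.

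The construction of $\widetilde T(\lambda)$ is Ringel's method of universal extensions [R], applied to $\Gamma$-split sequences. The functors $\operatorname{Br}_j$ of 1.4 are the components of the semisimplification of $k\Gamma$-modules, used in [EO] and [BFRSW]. The main new step is Proposition 2.4, which shows that Ringel's construction splits the good filtration as well as the Weyl filtration.

**Remark 0.7.** Theorem 0.4 is a structural result, and it falls short of a character formula. The module $\widetilde T(\lambda)$ can be larger than $T(\lambda)$, and I do not determine its other summands. So the theorem does not express the character of $\underline T(\lambda)$ through non-equivariant tilting characters of type $X$. For the same reason it does not by itself transfer the known failures of Donkin's tilting module conjecture from type $B$ to type $A$.

## 1. Brauer quotients of modules

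**1.1.** Let $P$ be the weight lattice of $X$, and $P^+$ the set of dominant weights. We write $\mu_i$ for the value of $\mu$ on the $i$-th simple coroot. The fixed lattice $P^\sigma$ is the weight lattice of $\underline X$. Its simple roots are $\alpha_\eta=\sum_{i\in\eta}\alpha_i$, we have $\mu_\eta=\mu_i$ for $i\in\eta$, and $q_\eta=q^{|\eta|}$.

The *height* $|\mu|$ is the value of $\mu$ on the sum of the positive coroots of $X$. It is $\sigma$-invariant and strictly increasing for the dominance order. For each $n\ge0$ the set $P_n$ of dominant weights of height $n$ is finite.

**1.2.** An object of $\mathcal C$ is a finite dimensional $P$-graded $k$-space with actions of ${}_{\mathbf A}\mathbf U^\pm$, where $q$ acts as $v$, subject to the following relations [L, 31.1.3]. The operators $e_i^{(a)},f_i^{(a)}$ have degrees $\pm a\alpha_i$, and $e_i^{(a)}$ commutes with $f_j^{(b)}$ for $i\ne j$. For $m$ of weight $\mu$,
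$$e_i^{(a)}f_i^{(b)}m=\sum_{s\ge0}\begin{bmatrix}a-b+\mu_i\\ s\end{bmatrix}_{q_i}f_i^{(b-s)}e_i^{(a-s)}m,\tag{1.2.1}$$
and the same holds with $e,f$ exchanged and $\mu_i$ replaced by $-\mu_i$.

Let $M^\vee$ be the dual of $M$ defined by the anti-involution $\rho$ of [L, 19.1.1]. It has the same character as $M$, and $(M\otimes N)^\vee\simeq M^\vee\otimes N^\vee$. We have $\nabla(\lambda)=\Delta(\lambda)^\vee$.

We use the following standard facts for both $X$ and $\underline X$; see [L, 31.2.7], [Dt] and [Do, Appendix].

(1.2.2) Let $\lambda\in P^+$, and let $v_\lambda$ be the highest weight vector of $\Delta(\lambda)$. The map $f\mapsto f(v_\lambda)$ identifies $\operatorname{Hom}_{\mathcal C}(\Delta(\lambda),M)$ with the space of vectors in $M_\lambda$ killed by all $e_i^{(a)}$, $a>0$. If $M\ne0$, this space is nonzero for some $\lambda$.

(1.2.3) $\mathcal C$ is a highest weight category. In particular $\dim\operatorname{Hom}(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}$. A module $N$ has a good filtration if and only if $\operatorname{Ext}^1(\Delta(\lambda),N)=0$ for all $\lambda$.

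(1.2.4) Let $N_{\le n}$ be the largest submodule of $N$ whose weights have height $\le n$. If $N$ has a good filtration, then $N_{\le n}/N_{\le n-1}$ is a direct sum of modules $\nabla(\lambda)$ with $\lambda\in P_n$.

**1.3.** Let $\mathcal C^\sigma$ be the category of $M\in\mathcal C$ with a $k$-linear action of $\Gamma$ such that $\sigma M_\mu=M_{\sigma\mu}$ and $\sigma(xm)=\sigma(x)\sigma(m)$. The forgetful functor has an exact two-sided adjoint $\operatorname{Ind}$, and $\operatorname{Ind}M$ is free over $k\Gamma$.

The rule $xv_\lambda\mapsto\sigma(x)v_{\sigma\lambda}$ defines bijections $\Delta(\lambda)\to\Delta(\sigma\lambda)$. If $\sigma\lambda=\lambda$, this makes $\Delta(\lambda)$ and $\nabla(\lambda)$ objects of $\mathcal C^\sigma$. They are permutation modules, since $\sigma$ permutes the canonical basis of $\Delta(\lambda)$.

**1.4.** Put $\tau=\sigma-1$, so that $\tau^{p-1}=\sum_{r<p}\sigma^r$ in $k\Gamma$. The indecomposable $k\Gamma$-modules are $J_j=k[\tau]/(\tau^j)$ for $1\le j\le p$. For a $k\Gamma$-module $M$, put
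$$K_jM=\ker\tau\cap\tau^{j-1}M,\qquad\operatorname{Br}_jM=K_jM/K_{j+1}M.$$
These are additive functors, and $\dim\operatorname{Br}_jJ_i=\delta_{ij}$. Thus $M$ is a permutation module exactly when $\operatorname{Br}_jM=0$ for $1<j<p$, and then $\operatorname{Br}_1M=\operatorname{Br}M$. Decomposing into Jordan blocks gives the following.

(1.4.1) The map $\operatorname{Hom}_\Gamma(M,N)\to\prod_{j\le p}\operatorname{Hom}_k(\operatorname{Br}_jM,\operatorname{Br}_jN)$ is surjective.

We also need a test for splitting.

(1.4.2) An injective $\Gamma$-map $f:M\to N$ splits if $\operatorname{Br}_jf$ is injective for all $j<p$.

Indeed, $\operatorname{Br}_pf$ is a restriction of $f$, so it is injective too. By (1.4.1) there is a $\Gamma$-map $g:N\to M$ with $\operatorname{Br}_j(gf)=1$ for all $j\le p$. Then $gf$ is injective on the socle $K_1M$, so it is an automorphism.

**Proposition 1.5.** *For $j<p$, the operators $\tilde e_\eta^{(a)}=\prod_{i\in\eta}e_i^{(a)}$ and $\tilde f_\eta^{(a)}=\prod_{i\in\eta}f_i^{(a)}$ make $\operatorname{Br}_j$ a functor $\mathcal C^\sigma\to\underline{\mathcal C}$.*

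*Proof.* The weight spaces of $M$ with $\sigma\mu\ne\mu$ form a free $k\Gamma$-module. Hence $\operatorname{Br}_jM$ is graded by $P^\sigma$.

An invariant element of ${}_{\mathbf A}\mathbf U^-$ commutes with $\tau$ and acts on $\operatorname{Br}_jM$. If $m$ is invariant, then $\sum_r\sigma^r(x)m=\tau^{p-1}(xm)\in K_pM$. So norms act as zero and $\mathbf V$ acts. By (0.1.1) we get an action of ${}_{\mathbf A}\underline{\mathbf U}^-$, and in the same way an action of ${}_{\mathbf A}\underline{\mathbf U}^+$.

Clearly $\tilde e_\eta^{(a)}$ commutes with $\tilde f_{\eta'}^{(b)}$ for $\eta\ne\eta'$. Let $m\in K_jM$ have weight $\mu\in P^\sigma$. The vertices of $\eta$ are not joined, so (1.2.1) gives
$$\tilde e_\eta^{(a)}\tilde f_\eta^{(b)}m=\sum_{(s_i)_{i\in\eta}}\ \prod_{i\in\eta}\begin{bmatrix}a-b+\mu_\eta\\ s_i\end{bmatrix}_q\ \prod_{i\in\eta}f_i^{(b-s_i)}\prod_{i\in\eta}e_i^{(a-s_i)}m.$$
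The nonconstant tuples form free $\Gamma$-orbits, so they contribute an element of $K_pM$. Since $|\eta|\in\{1,p\}$, we have $h(q)^{|\eta|}\equiv h(q_\eta)\pmod p$ for all $h\in\mathbf A$. The constant tuples therefore give (1.2.1) for $\underline X$. The relation with $e,f$ exchanged is proved in the same way. ∎

**Proposition 1.6.** *Let $\lambda\in P^+\cap P^\sigma$, let $A$ be a finite dimensional $k\Gamma$-module, and let $j<p$. There are isomorphisms, natural in $A$,*
$$\operatorname{Br}_j(\Delta(\lambda)\otimes A)\simeq\underline\Delta(\lambda)\otimes\operatorname{Br}_jA,\qquad\operatorname{Br}_j(\nabla(\lambda)\otimes A)\simeq\underline\nabla(\lambda)\otimes\operatorname{Br}_jA.$$

*Proof.* The space $\operatorname{Br}\Delta(\lambda)$ has as a basis the classes of the nonzero vectors $bv_\lambda$, where $b$ is a $\sigma$-fixed canonical basis element of $\mathbf U^-$. Since $\Phi$ is surjective, $\operatorname{Br}\Delta(\lambda)$ is generated by $v_\lambda$. By (1.2.2) it is a quotient of $\underline\Delta(\lambda)$.

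Its dimension is the trace of $\sigma$ on the Weyl module in characteristic zero. By Jantzen's twining formula [J, Satz 9], this trace is $\dim\underline\Delta(\lambda)$. Thus $\operatorname{Br}\Delta(\lambda)\simeq\underline\Delta(\lambda)$.

For a permutation module $M$, the pairing between $M$ and $M^\vee$ induces a perfect pairing between their Brauer quotients. It is compatible with $\rho$, because $\rho(e_i^{(a)})=q^{a^2}K_i^af_i^{(a)}$, and the product over $i\in\eta$ is the corresponding formula for $\underline X$. Hence $\operatorname{Br}\nabla(\lambda)\simeq\underline\nabla(\lambda)$.

Finally, if $M$ is a permutation module, then $[m]\otimes[a]\mapsto[m\otimes a]$ is a homomorphism $\operatorname{Br}M\otimes\operatorname{Br}_jA\to\operatorname{Br}_j(M\otimes A)$. It is bijective, since $M$ is the sum of a trivial and a free $k\Gamma$-module. ∎

## 2. Equivariant tilting modules

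**2.1.** Let $A=\bigoplus_{\lambda\in P_n}A_\lambda$ be a finite dimensional $k\Gamma$-module with $\sigma A_\lambda=A_{\sigma\lambda}$. The objects
$$\Delta(A)=\bigoplus_\lambda\Delta(\lambda)\otimes A_\lambda,\qquad\nabla(A)=\bigoplus_\lambda\nabla(\lambda)\otimes A_\lambda$$
of $\mathcal C^\sigma$ are called *standard* and *costandard* of height $n$.

By (1.2.2), an equivariant module which in $\mathcal C$ is a sum of Weyl modules of height $n$ is standard: take for $A$ the sum of its weight spaces of height $n$. The dual statement also holds. Every standard object is a sum of objects $\Delta(\lambda)\otimes J_j$ with $\sigma\lambda=\lambda$ and $\operatorname{Ind}\Delta(\lambda)$ with $\sigma\lambda\ne\lambda$. There are finitely many of these in each height.

We call $N\in\mathcal C^\sigma$ *$\sigma$-good* if it has a good filtration in $\mathcal C$ and all inclusions $N_{\le n}\subset N$ split over $k\Gamma$. The sections $N_{\le n}/N_{\le n-1}$ are then costandard. We call $M$ *$\sigma$-Weyl* if $M^\vee$ is $\sigma$-good. Equivalently, $M$ has a $\Gamma$-split filtration with standard sections whose heights decrease from the bottom to the top. Both properties pass to direct summands, since $N\mapsto N_{\le n}$ is an additive functor.

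The category $\mathcal T^\sigma$ consists of the permutation modules which are both $\sigma$-Weyl and $\sigma$-good.

The functors $\operatorname{Br}_j$ are exact on $\Gamma$-split sequences. So Proposition 1.6 gives the following.

(2.1.1) For $j<p$, the functor $\operatorname{Br}_j$ sends $\sigma$-Weyl modules to modules with a Weyl filtration, and $\sigma$-good modules to modules with a good filtration.

The $\Gamma$-split short exact sequences form an exact structure on $\mathcal C^\sigma$. Let $\operatorname{Ext}^1_\sigma$ be its extension group. We use the usual six-term exact sequences for $\operatorname{Hom}_{\mathcal C^\sigma}$ and $\operatorname{Ext}^1_\sigma$. The group $\operatorname{Ext}^1_\sigma(M,N)$ is finite dimensional, because an extension is described by the matrices of $\sigma$ and of finitely many divided powers.

**Lemma 2.2.** *(i) If $D$ is standard of height $n$ and all weights of $N$ have height $\le n$, then $\operatorname{Ext}^1_\sigma(D,N)=0$.*

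*(ii) If $M$ is $\sigma$-Weyl and $N$ is $\sigma$-good, then $\operatorname{Ext}^1_\sigma(M,N)=0$.*

*Proof.* (i) Let $0\to N\to E\to\Delta(A)\to0$ be $\Gamma$-split. The weight-preserving component of a $\Gamma$-linear section is again a $\Gamma$-linear section. It sends $v_\lambda\otimes A_\lambda$ to vectors of maximal height in $E$, and these are killed by the $e_i^{(a)}$. By (1.2.2) its restriction to these vectors extends to a module map $\Delta(A)\to E$. This map is equivariant and is a section, since both properties can be checked on generators.

(ii) We may assume that $M$ is standard of height $m$ and $N$ is costandard of height $n$. If $n\le m$, apply (i). Otherwise apply (i) to the dual extension. ∎

**Proposition 2.3.** *If $M$ is $\sigma$-Weyl and $N$ is $\sigma$-good, then the map*
$$\operatorname{Hom}_{\mathcal C^\sigma}(M,N)\longrightarrow\prod_{j<p}\operatorname{Hom}_{\underline{\mathcal C}}(\operatorname{Br}_jM,\operatorname{Br}_jN)$$
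*is surjective.*

*Proof.* Along the filtrations of $M$ and $N$, the left side is exact by Lemma 2.2, and the right side is left exact. A diagram chase reduces us to $M=\Delta(A)$ and $N=\nabla(B)$.

By Proposition 1.6 and (1.2.3), restriction to highest weight spaces identifies the right side with
$$\prod_{j<p}\ \prod_{\lambda\in P^\sigma}\operatorname{Hom}_k(\operatorname{Br}_jA_\lambda,\operatorname{Br}_jB_\lambda).$$
Tensoring a $\Gamma$-map $A_\lambda\to B_\lambda$ with the canonical map $\Delta(\lambda)\to\nabla(\lambda)$ gives a morphism $M\to N$. The assertion now follows from (1.4.1). ∎

Lemma 2.2 (ii) has the following converse.

**Proposition 2.4.** *Let $T\in\mathcal C^\sigma$. If $\operatorname{Ext}^1_\sigma(D,T)=0$ for every standard object $D$, then $T$ is $\sigma$-good.*

The proof is given in Section 3. Granting it, we construct the modules $\widetilde T(\lambda)$.

**Theorem 2.5.** *For each $\lambda\in P^+\cap P^\sigma$ there is an indecomposable object $\widetilde T(\lambda)$ of $\mathcal T^\sigma$ with $\operatorname{Br}\widetilde T(\lambda)\simeq\underline T(\lambda)$. Its $\lambda$-weight space has dimension one, and its other weights have height $<|\lambda|$.*

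*Proof.* Put $M_{|\lambda|}=\Delta(\lambda)$. By descending induction on $n$ we construct $\sigma$-Weyl modules $M_n$, with sections of height $\ge n$, such that
$$\operatorname{Ext}^1_\sigma(D,M_n)=0\quad\text{for every standard }D\text{ of height}\ge n.\tag{2.5.1}$$
For $n=|\lambda|$ this is Lemma 2.2 (i).

Suppose $M_{n+1}$ is constructed. Let $D_1,\dots,D_r$ be the indecomposable standard objects of height $n$, and put $d_s=\dim\operatorname{Ext}^1_\sigma(D_s,M_{n+1})$. Bases of these groups define a $\Gamma$-split extension
$$0\to M_{n+1}\to M_n\to D'\to0,\qquad D'=\bigoplus_sD_s^{\oplus d_s},$$
for which every connecting map $\operatorname{Hom}(D_s,D')\to\operatorname{Ext}^1_\sigma(D_s,M_{n+1})$ is surjective. By Lemma 2.2 (i), $\operatorname{Ext}^1_\sigma(D,D')=0$ for standard $D$ of height $\ge n$. So (2.5.1) holds for $M_n$.

By Proposition 2.4, $M_0$ is $\sigma$-good. Let $\widetilde T(\lambda)$ be an indecomposable summand of $M_0$ with nonzero $\lambda$-weight space. It is $\sigma$-Weyl and $\sigma$-good, and its weights are as stated.

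Its endomorphism ring is local. By Proposition 2.3, so is the quotient ring $\prod_{j<p}\operatorname{End}(\operatorname{Br}_j\widetilde T(\lambda))$. The factor with $j=1$ is nonzero, because of the weight $\lambda$. Hence the other factors vanish, and $\widetilde T(\lambda)$ is a permutation module. Moreover $\operatorname{Br}\widetilde T(\lambda)$ is indecomposable, and it is tilting by (2.1.1). Its weight of maximal height is $\lambda$, so it is $\underline T(\lambda)$. ∎

Next we determine the kernel in Proposition 2.3.

**Proposition 2.6.** *Let $M$ be $\sigma$-Weyl and $N$ be $\sigma$-good, and assume that both are permutation modules. Then $H=\operatorname{Hom}_{\mathcal C}(M,N)$ is a permutation module, and*
$$\operatorname{Br}H\ \xrightarrow{\ \sim\ }\ \operatorname{Hom}_{\underline{\mathcal C}}(\operatorname{Br}M,\operatorname{Br}N).$$

*Proof.* Norms induce zero on Brauer quotients, so the map is defined. The steps and sections of the filtrations of $M$ and $N$ are $\Gamma$-summands, hence permutation modules. We use induction on the lengths of the filtrations.

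If $M=\Delta(A)$ and $N=\nabla(B)$, then $H=\bigoplus_\lambda\operatorname{Hom}_k(A_\lambda,B_\lambda)$. Here $A$ and $B$ are permutation modules, and the assertion follows from Proposition 1.6.

In general, one step of either filtration gives an exact sequence of $k\Gamma$-modules $0\to H'\to H\to H''\to0$, by (1.2.3). By Lemma 2.2 (ii), every invariant of $H''$ lifts to an invariant of $H$. By induction $H''$ is the sum of a trivial and a free module. So the sequence splits, $H$ is a permutation module, and the sequence stays exact under $\operatorname{Br}$.

The right side is exact as well, by (2.1.1) and (1.2.3) for $\underline X$. The five lemma completes the proof. ∎

**Lemma 2.7.** *(i) The category $\mathcal T^\sigma$ is closed under tensor products.*

*(ii) If $M,N\in\mathcal C^\sigma$ are permutation modules, then $[m]\otimes[n]\mapsto[m\otimes n]$ is an isomorphism $\operatorname{Br}M\otimes\operatorname{Br}N\to\operatorname{Br}(M\otimes N)$ in $\underline{\mathcal C}$.*

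The proof is given in Section 4.

**2.8. Proof of Theorem 0.4.** By 2.1 and Lemma 2.7, $\mathcal T^\sigma$ is closed under summands and tensor products, and $\operatorname{Br}$ is a monoidal functor to $\underline{\mathcal T}$. It is essentially surjective by Theorem 2.5. By Proposition 2.6 it is full, and its kernel on morphisms consists of the norms. This gives the equivalence.

Let $T\in\mathcal T^\sigma$ be indecomposable with $\operatorname{Br}T\ne0$. Then $\operatorname{End}(\operatorname{Br}T)$ is a quotient of a local ring, so $\operatorname{Br}T\simeq\underline T(\lambda)$ for some $\lambda$. Lift this isomorphism and its inverse to maps between $T$ and $\widetilde T(\lambda)$. Their composites are not nilpotent, so they are automorphisms. Thus $T\simeq\widetilde T(\lambda)$.

Finally, $\widetilde T(\lambda)$ is a tilting module in $\mathcal C$ with $\lambda$ as a maximal weight. So it has $T(\lambda)$ as a summand. ∎

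**2.9. Proof of Corollary 0.5.** (i) Let $\Delta(A)$ be the section of height $|\mu|$ in $\widetilde T(\lambda)$. Then $A_\mu$ is a permutation module, and the two multiplicities are $\dim\operatorname{Br}A_\mu$ and $\dim A_\mu$.

(ii) A simple module $\Delta(\lambda_s)$ is equivariantly isomorphic to $\nabla(\lambda_s)$, so it lies in $\mathcal T^\sigma$. Hence $\underline\Delta(\lambda_s)\simeq\underline\nabla(\lambda_s)$, and this module is simple. By Theorem 0.4, the left side of the inequality is the multiplicity of $\widetilde T(\mu)$ in $\bigotimes_s\Delta(\lambda_s)$. Each such summand contains a summand $T(\mu)$.

(iii) Apply $\operatorname{Br}_1$ to $\Delta(\lambda)\to L(\lambda)\to\nabla(\lambda)$. The composite becomes a nonzero map $\underline\Delta(\lambda)\to\underline\nabla(\lambda)$, whose image is $\underline L(\lambda)$. So $\underline L(\lambda)$ is a subquotient of $\operatorname{Br}_1L(\lambda)$. ∎

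**Remark 2.10.** The functors $\operatorname{Br}_j$ with $j>1$ occur only for $p=3$. They are needed because the modules $M_n$ are not known in advance to be permutation modules.

**Example 2.11.** Let $X=A_{2n-1}$ with $n\ge2$, let $v=1$, and let $\lambda$ be the highest root. Then $T(\lambda)=\mathfrak{gl}_{2n}$, with Weyl filtration
$$0\to\mathfrak{sl}_{2n}\to\mathfrak{gl}_{2n}\xrightarrow{\ \operatorname{tr}\ }k\to0.$$
Its endomorphism ring is spanned by the identity and by $x\mapsto\operatorname{tr}(x)1$. Hence its equivariant structures are $\sigma_c(x)=\sigma_0(x)+c\operatorname{tr}(x)1$ with $c\in k$, where $\sigma_0$ is the graph automorphism.

On diagonal matrices $\sigma_0$ reverses the order of the entries. An invariant diagonal matrix of trace 1 satisfies $x_{2n+1-i}=x_i+c$, and so $nc=1$. If $n$ is even, the sequence therefore splits over $\Gamma$ for no $c$, and $\widetilde T(\lambda)$ is strictly larger than $T(\lambda)$.

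For $c=0$ the zero weight space is free. Then $\operatorname{Br}\mathfrak{gl}_{2n}$ has dimension $2n$, which is smaller than $\dim\underline\Delta(\lambda)=2n+1$. So this Brauer quotient is not tilting.

## 3. The proof of Proposition 2.4

**3.1.** Let $T$ satisfy the hypothesis. For every $\lambda\in P^+$ the object $\operatorname{Ind}\Delta(\lambda)$ is standard and free over $k\Gamma$. All its extensions are therefore $\Gamma$-split, and
$$\operatorname{Ext}^1_{\mathcal C}(\Delta(\lambda),T)=\operatorname{Ext}^1_\sigma(\operatorname{Ind}\Delta(\lambda),T)=0.$$
By (1.2.3), $T$ has a good filtration. It remains to split the inclusions $T_{\le n}\subset T$.

**3.2.** Fix $\mu\in P^+\cap P^\sigma$, and consider the $k\Gamma$-modules
$$A=\operatorname{Hom}_{\mathcal C}(\Delta(\mu),T)\ \subset\ H=\operatorname{Hom}_k(\Delta(\mu),T).$$

(3.2.1) The inclusion $A\subset H$ splits over $k\Gamma$.

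To see this, take the exact sequence
$$0\to\Delta(\mu)\otimes A\to\Delta(\mu)\otimes H\to\Delta(\mu)\otimes(H/A)\to0$$
in $\mathcal C^\sigma$, where the quantum group acts on the first factors only. Push it out along the evaluation map $\Delta(\mu)\otimes A\to T$.

Evaluation extends to a $\Gamma$-linear map on $\Delta(\mu)\otimes H$, so the pushout is $\Gamma$-split. By hypothesis it splits in $\mathcal C^\sigma$. Hence evaluation extends to a morphism $\Delta(\mu)\otimes H\to T$ of $\mathcal C^\sigma$. Such a morphism is a $\Gamma$-map $H\to A$, and this one is the identity on $A$. This proves (3.2.1).

Let $\mathcal B$ be the set of $\sigma$-fixed canonical basis vectors of $\Delta(\mu)$. The map
$$H\to\bigoplus_{b\in\mathcal B}T,\qquad h\mapsto(h(b))_b,$$
is a split surjection of $k\Gamma$-modules with free kernel. So it is bijective on $\operatorname{Br}_j$ for $j<p$. Together with (3.2.1), this gives the following.

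(3.2.2) Let $j<p$. If $a\in K_jA$ is nonzero in $\operatorname{Br}_jA$, then $a(b)$ is nonzero in $\operatorname{Br}_jT$ for some $b\in\mathcal B$.

**3.3.** We show by induction on $n$ that $N=T_{\le n}\subset T$ splits. The inclusions $T_{\le m}\subset T$ with $m<n$ split, so $N$ is $\sigma$-good. By (1.4.2), it is enough to prove that $\operatorname{Br}_jN\to\operatorname{Br}_jT$ is injective for each $j<p$.

Suppose that it is not. Its kernel is a nonzero object of $\underline{\mathcal C}$. By (1.2.2) there is a nonzero map
$$\varphi:\underline\Delta(\mu)\to\operatorname{Br}_jN$$
with image in this kernel, for some $\mu\in P^+\cap P^\sigma$. Since $|\mu|\le n$, every module map $\Delta(\mu)\to T$ has image in $N$. Thus $A=\operatorname{Hom}_{\mathcal C}(\Delta(\mu),N)$ in the notation of 3.2.

We have $\underline\Delta(\mu)=\operatorname{Br}_j(\Delta(\mu)\otimes J_j)$. By Proposition 2.3, $\varphi$ is induced by a morphism $\Delta(\mu)\otimes J_j\to N$, that is, by a $\Gamma$-map $J_j\to A$. Let $a\in K_jA$ be the image of $\tau^{j-1}\in J_j$. Then
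$$\varphi([b])=[a(b)]\qquad(b\in\mathcal B).$$

If $a=\tau^ja'$ with $a'\in A$, then $a(b)=\tau^j(a'(b))$ for all $b\in\mathcal B$, and $\varphi=0$. Hence $a$ is nonzero in $\operatorname{Br}_jA$. By (3.2.2), some $a(b)$ is nonzero in $\operatorname{Br}_jT$. This contradicts the choice of $\varphi$, and Proposition 2.4 is proved. ∎

## 4. The proof of Lemma 2.7

**4.1.** By Lemma 2.2 and Proposition 2.4, a module $N$ is $\sigma$-good if and only if $\operatorname{Ext}^1_\sigma(D,N)=0$ for all standard $D$. So $\sigma$-good modules are closed under $\Gamma$-split extensions. By adjunction they include $\operatorname{Ind}N$ whenever $N\in\mathcal C$ has a good filtration. The dual statements hold for $\sigma$-Weyl modules.

A tensor product of permutation modules is a permutation module, and duality respects tensor products. To prove (i), it is therefore enough to show that the tensor product of two standard objects is $\sigma$-Weyl.

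**4.2.** Let $\lambda,\mu\in P^+$. We recall the following from Lusztig's theory of based modules [L, 27.1.7, 27.1.8, 27.3.6].

The $\mathbf A$-form of $\Delta(\lambda)\otimes\Delta(\mu)$ has a canonical basis $\{b\diamond b'\}$. Over $\mathbf Q(q)$, the sum of the isotypic components of height $\ge n$ is spanned by a subset of this basis. The sections of the resulting filtration of the $\mathbf A$-form are direct sums of $\mathbf A$-forms of Weyl modules.

In particular $\Delta(\lambda)\otimes\Delta(\mu)$ has a Weyl filtration. The tensor product of an induced module with an equivariant module is induced. So 4.1 settles the case where one of the two standard objects is $\operatorname{Ind}\Delta(\lambda)$.

Now let $\lambda,\mu$ be fixed by $\sigma$. The basis $\{b\diamond b'\}$ is characterized by bar invariance and by its reduction at $q=\infty$. The bar involution is built from the quasi-$R$-matrix, which is $\sigma$-invariant. Hence $\sigma$ permutes this basis.

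Each step of the filtration is then spanned by a $\sigma$-stable subset of a permuted basis, so the filtration splits over $k\Gamma$. Thus $\Delta(\lambda)\otimes\Delta(\mu)$ is $\sigma$-Weyl. It remains so after tensoring with any finite dimensional $k\Gamma$-module. This proves (i).

**4.3.** The map in (ii) is bijective, as one sees by writing $M$ and $N$ as sums of trivial and free $k\Gamma$-modules. Let $m\in M_\mu$ and $n\in N$ be invariant weight vectors. By [L, 3.1.5],
$$\tilde e_\eta^{(a)}(m\otimes n)=\sum_{(c_i)_{i\in\eta}}\ \prod_{i\in\eta}q^{c_i(a-c_i)+c_i\mu_\eta}\ \Bigl(\prod_{i\in\eta}e_i^{(a-c_i)}m\Bigr)\otimes\Bigl(\prod_{i\in\eta}e_i^{(c_i)}n\Bigr).$$
The nonconstant tuples contribute a norm. The constant tuples contribute
$$\sum_{c=0}^aq_\eta^{c(a-c)+c\mu_\eta}\ \tilde e_\eta^{(a-c)}m\otimes\tilde e_\eta^{(c)}n,$$
which is the coproduct formula for $\underline X$. The computation for $\tilde f_\eta^{(a)}$ is the same. This proves (ii). ∎

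## References

[BFRSW] J. Baine, T. Fell, A. Romanov, A. Sherman and G. Williamson, *A remarkable functor on $G$-modules*, arXiv:2505.07144.

[B] M. Broué, *On Scott modules and $p$-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. 93 (1985).

[Do] S. Donkin, *The $q$-Schur algebra*, London Math. Soc. Lecture Note Ser. 253, Cambridge Univ. Press, 1998.

[Dt] S. Doty, *Presenting generalized $q$-Schur algebras*, Represent. Theory 7 (2003).

[EO] P. Etingof and V. Ostrik, *On the Frobenius functor for symmetric tensor categories in positive characteristic*, J. Reine Angew. Math. 773 (2021).

[F] T. Feng, *Modular functoriality in the local Langlands correspondence*, arXiv preprint.

[J] J. C. Jantzen, *Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen*, Bonner Math. Schriften 67 (1973).

[LL] S. Leslie and G. Lonergan, *Parity sheaves and Smith theory*, arXiv:1708.08174.

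[L] G. Lusztig, *Introduction to quantum groups*, Progr. Math. 110, Birkhäuser, 1993.

[R] C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991).

[SZ] T. Shoji and Z. Zhou, *Diagram automorphisms and quantum groups*, J. Math. Soc. Japan 72 (2020).

[T] D. Treumann, *Smith theory and geometric Hecke algebras*, Math. Ann. 375 (2019).
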